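\documentclass[a4paper,12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\ph}{\varphi}
\newcommand{\pr}[1]{\mathbb{P}^{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ix}{\iota_X}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\begin{center}
{\bf\large The Picard number of a Fano compactification}
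\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent Let $X$ be a complex projective variety of dimension $n\geq 1$ with
canonical singularities, such that $-K_X$ is an ample Cartier divisor. We do
not ask that $X$ be $\Q$-factorial. We write $\rho_X$ for the Picard number,
and $\ix$ for the pseudo-index, the least anticanonical degree of a rational
curve in $X$.

By a \emph{boundary} we mean an effective $\Q$-divisor $B\sim_{\Q}-K_X$ such
that $(X,B)$ is log canonical. Take a log resolution $\pi\colon Y\to X$, write
$K_Y+B_Y=\pi^*(K_X+B)$, and set
$$r:=\max\{k\,|\,\text{some $k$ components of $B_Y$ of coefficient $1$ have a
common point}\}.$$
This number does not depend on $\pi$, and $r\leq n$. In fact $r-1$ is the
dimension of the dual complex of $(X,B)$, see \cite{dFKX}.

Fix a reduced divisor $D=D_1+\cdots+D_m\leq B$, and regard $X$ as a
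compactification of $U:=X\smallsetminus D$. Let $\rho_U$ be the rank of the
image of $\Pic X\to\Pic U$, and $\nu_U$ the rank of $\OO(U)^*/\C^*$. Then
$$s:=\rho_X-\rho_U+\nu_U$$
is the rank of the group of Cartier divisors supported on $D$. We show that
the Picard number gained in passing from $U$ to $X$ is bounded in terms of $r$
alone, whatever the dimension.

\begin{thm}\label{uno}
Let $X$ be a Gorenstein Fano variety with canonical singularities, $B$ a
boundary on $X$, and $D\leq B$ a reduced divisor. Then:
\begin{enumerate}[(i)]
\item $s\leq 3r$, that is,
$$\rho_X\leq 3r+\rho_U-\nu_U.$$
When $B=D$, we have $s=3n$ if and only if $n$ is even and $(X,D)$ is
$(S_3)^{\frac n2}$ with its toric boundary, $S_3$ being the del Pezzo surface
of degree six;
\item $(s-r)(\ix-1)\leq r$.
\end{enumerate}
In particular $\rho_X\leq 3n-\nu_U$ whenever $\Pic U$ is a torsion group.
\end{thm}

For a toric variety with its invariant boundary we have $r=\nu_U=n$ and
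$\rho_U=0$, and the inequalities become $\rho_X\leq 2n$ and
$\rho_X(\ix-1)\leq n$. For $\Q$-factorial toric varieties these are due to
C.\ Casagrande \cite{cas}, after earlier bounds in \cite{VK,debarre,nill}. For
toric varieties which are not $\Q$-factorial, the second was proved by
K.\ Fujita \cite{fujita}, and the first very recently by Z.\ He and B.\ Nill
\cite{HN}. The bound $2n$ is also known for $\Q$-factorial Gorenstein spherical
Fano varieties \cite{GH}. In all these results a group acts with a dense orbit,
and the variety is encoded by a polytope. Theorem \ref{uno} needs no group
action. It applies for instance to every Gorenstein Fano compactification of a
smooth factorial affine variety by a log canonical anticanonical divisor.

For arbitrary pairs, M.\ Brown, J.\ McKernan, R.\ Svaldi and H.\ Zong
\cite{BMSZ} have shown that $m\leq n+\rho_X$ when $X$ is $\Q$-factorial; this
bounds $\rho_X$ from below. For smooth $X$ the inequality
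$\rho_X(\ix-1)\leq n$, conjectured in \cite{mukai}, is proved in the preprint
\cite{openai}. Together the two results give (ii) when $X$ is smooth and $r=n$.
They give no upper bound on $\rho_X$ or on $s$ when $\ix=1$, which is the main
case of (i).

The question behind these works is whether every Fano manifold satisfies
$\rho_X\leq\frac92n$ (see \cite{debarre,cas}); this is known for $n\leq 4$
\cite{cas4}. We do not settle it, nor do we obtain a linear bound for all Fano
manifolds, because our method says nothing about the term $\rho_U$.

\begin{example}
Let $X'$ be a Fano manifold with a klt boundary, and let $D$ be the pull-back
of the toric boundary in the products below. For $X=(S_3)^k\times X'$ we get
$r=2k$ and $s=3r$. For $X=(\pr{a})^k\times X'$ with $\iota_{X'}\geq a+1$ we get
equality in (ii). On the del Pezzo surface of degree five, an anticanonical
pentagon of lines is a basis of the Picard group. Powers of this surface have
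$\rho_U=\nu_U=0$ and $\rho_X=\frac52n$, so the toric bound $2n$ does not
survive in our setting.
\end{example}

Our strategy is to recover a polyhedron from $(X,D)$ even though $X$ is not
toric. In the spectrum of a suitable ring of sections, all the divisors $D_j$
pass through a common smooth point. We take the Newton polyhedron of the
pluri-anticanonical sections at that point. It may be unbounded, it may have
facets unrelated to $D$, and it depends on the point. But its dimension is at
most $r$, and comparing the polyhedra at different points produces a vertex to
which the counting argument of \cite{HN} applies.

We fix some terminology; for singularities of pairs we refer to \cite{KM}. Set
$\one:=(1,\dotsc,1)\in\R^m$. A rational polyhedron $P\subset\R^m_{\geq 0}$ is
\emph{admissible} if its vertices are integral, $\one$ lies in its relative
interior, and no coordinate is constant on $P$. Two vertices are
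\emph{adjacent} if they are the ends of a bounded edge. Given a vertex $u$ and
a subset $J\subseteq\{1,\dotsc,m\}$, set
$$J^0:=\{j\in J\,|\,u_j=0\},\qquad J^+:=J\smallsetminus J^0,\qquad
\gamma(u'):=\sum_{j\in J^+}(u_j-u'_j).$$
By analogy with the special facets of \cite{obro}, we call $(u,J)$
\emph{special} if every vertex $u'$ adjacent to $u$ satisfies:
\begin{enumerate}[a.]
\item $u'_j=0$ for at most one $j\in J^+$;
\item either $\gamma(u')\leq 0$, or $\gamma(u')\leq u'_z$ for some $z\in J^0$.
\end{enumerate}
The passage from geometry to polyhedra is the main step of the paper.

\begin{prop}\label{due}
In the setting of Theorem \ref{uno}, assume $m\geq 1$. There are an admissible
polyhedron $P\subset\R^m$ with $\dim P\leq r$, and a special pair $(u,J)$, such
that
$$|J|=s,\qquad |J^0|\leq r,\qquad \sum_{j\in J}u_j\leq s,\qquad
u_j\geq\ix\ \text{ for all }j\in J^+.$$
\end{prop}

It is complemented by the following statement. Its proof is the argument of He
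and Nill \cite[\S 3]{HN}, adapted to polyhedra which need not be bounded or
reflexive.

\begin{prop}\label{tre}
Let $(u,J)$ be a special pair in an admissible polyhedron $P$ of dimension $d$.
Then $|J^+|\leq 2d$. If equality holds, then every edge through $u$ is bounded,
and its other end $u'$ satisfies $\gamma(u')>0$ and $\gamma(u')\geq u'_z$ for
all $z\in J^0$.
\end{prop}

We begin with Proposition \ref{tre}, and then turn to Proposition \ref{due} and
Theorem \ref{uno}.

\begin{proof}[Proof of Proposition \ref{tre}]
Let $C$ be the cone generated by $P-u$, and $W$ its linear span. The extremal
rays of $C$ correspond to the edges through $u$, and $y:=\one-u$ is interior to
$C$ in $W$. By Carath\'eodory's theorem we can write
\begin{equation}\label{sum}
y=e_1+\cdots+e_p,
\end{equation}
where the $e_i$ are linearly independent and lie on extremal rays. The ray of
$e_1$ can be prescribed. Indeed, let $e_1$ be the longest vector on that ray
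with $y-e_1\in C$. The smallest face containing $y-e_1$ does not contain $e_1$,
and we apply Carath\'eodory's theorem in that face.

Since $y$ is interior, $C$ surjects onto $W/\langle e_1,\dotsc,e_p\rangle$. By
Steinitz's theorem, at most $2(d-p)$ extremal rays suffice to generate this
quotient as a cone. Adding the rays of $e_1,\dotsc,e_p$, we have selected at
most $2d-p$ edges.

Let $j\in J$ be such that $u_j=1$, so that $y_j=0$. Suppose that the $j$-th
coordinate is non negative on all the selected rays. Then it vanishes on each
$e_i$ by \eqref{sum}, and induces a non negative linear form on the quotient.
So it vanishes on $W$, which is excluded. Hence the $j$-th coordinate decreases
along some selected edge. This edge is bounded because
$P\subset\R^m_{\geq 0}$, and by integrality its other end has $u'_j=0$.
Condition a.\ now gives
\begin{equation}\label{livello1}
|\{j\in J\,|\,u_j=1\}|\leq 2d-p.
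\end{equation}

Next set $\gamma_i:=-\sum_{j\in J^+}(e_i)_j$. For $z\in J^0$ the $z$-th
coordinate is non negative on $C$, so \eqref{sum} gives $(e_i)_z\leq y_z=1$. If
the edge of $e_i$ is unbounded, then $\gamma_i\leq 0$. Otherwise $e_i$ is a
positive multiple of $u'-u$ for an adjacent vertex $u'$, and condition b.\
gives $\gamma_i\leq 1$. Therefore
\begin{equation}\label{livello2}
|\{j\in J\,|\,u_j\geq 2\}|\leq\sum_{j\in J^+}(u_j-1)
=\gamma_1+\cdots+\gamma_p\leq p.
\end{equation}
Adding \eqref{livello1} and \eqref{livello2} we get $|J^+|\leq 2d$.

If equality holds, then $\gamma_1=1$. So $e_1=\lambda(u'-u)$ with $\lambda>0$
and $u'$ adjacent to $u$, and
$\lambda\gamma(u')=1\geq(e_1)_z=\lambda u'_z$ for all $z\in J^0$. The ray of
$e_1$ was arbitrary, so the last assertion follows.
\end{proof}

From now on $X$, $B$ and $D$ are as in Theorem \ref{uno}, with $m\geq 1$.
Choose a rational $n$-form $\omega$ on $X$ such that $H:=-\dv\omega$ is not
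supported on $D$. Let $\Lambda\cong\Z^{m+1}$ be the group of Weil divisors with
basis $D_1,\dotsc,D_m,H$, and set
$$R:=\bigoplus_{L\in\Lambda}R_L\subset\C(X)[\Lambda],\qquad
R_L:=H^0(X,L)\,\chi^L.$$
For a non zero $f=\ph\chi^L\in R_L$ we write $Z(f):=L+\dv\ph$. The elements
$x_j:=\chi^{D_j}$ satisfy $Z(x_j)=D_j$. A small $\Q$-factorialization of $X$ is
log Fano, so $R$ is finitely generated \cite[Corollary 1.3.2]{BCHM}. The torus
$T:=\Spec\C[\Lambda]$ acts on $\hX:=\Spec R$.

Since $H$ is ample, localizing at elements of the spaces $R_{lH}$ shows that
$\hX$ contains as an open subset a $T$-torsor $\hX^{\circ}$ over the smooth
locus of $X$. The ring of regular functions on $\hX^{\circ}$ is $R$ itself.
Hence $\hX$ is normal, and $\hX\smallsetminus\hX^{\circ}$ has codimension at
least two. A divisor $G$ on $X$ thus induces a divisor $\widehat{G}$ on $\hX$,
and $\dv\chi^L=\widehat{L}$. In particular $\dv x_j=\widehat{D}_j$ is a prime
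divisor.

Below, $l$ denotes a large and divisible integer, and $b\in R_{lH}$ is an
element with $Z(b)=lB$. The first two parts of the next lemma are variants of
results on Cox rings in \cite{brown,GOST,KO}. The idea of applying a local
inequality to the divisors $\widehat{D}_j$ comes from \cite{BMSZ}.

\begin{lemma}\label{anello}
Let $Y\to X$ be a log resolution of $(X,B)$, and $\partial$ the toric boundary
of a compactification $(\pr{1})^{m+1}$ of $T$.
\begin{enumerate}[(i)]
\item $K_{\hX}\sim 0$, and $(\hX,\widehat{B})$ is log canonical. Each of its
log canonical places is a monomial valuation on $Y\times(\pr{1})^{m+1}$, with
respect to components of $B_Y+\partial$ of coefficient one.
\item $R$ is Cohen--Macaulay.
\item The locus $\{x_1=\cdots=x_m=0\}\subset\hX$ is not empty. At each of its
generic points $\eta$, the elements $x_1,\dotsc,x_m$ form a regular system of
parameters of $\OO_\eta$, and $b/(x_1\cdots x_m)^l$ is a unit.
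\item Let $J\subseteq\{1,\dotsc,m\}$, $\mathfrak{a}:=(x_j\,|\,j\in J)$, and
$k\geq 0$. If $f\in R$ lies in $\mathfrak{a}^k\OO_\eta$ for all the points
$\eta$ in (iii), then $f\in\mathfrak{a}^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be an invariant volume form on $T$. Computing on $\hX^{\circ}$, we
find $\dv(\omega\wedge\theta)=-\widehat{H}$, which is principal. Write
$b=\ph\chi^{lH}$. The pluricanonical form $(\omega\wedge\theta)^{l}/\ph$ has
divisor $-l\widehat{B}$ on $\hX$, and divisor $-l(B_Y+\partial)$ on the
projective birational model $Y\times(\pr{1})^{m+1}$. So the two pairs have the
same log discrepancies. The second has simple normal crossings and
coefficients at most one, and (i) follows.

For (ii) it is enough to see that $\hX$ is klt. Take $b'\in R_{lH}$ general, so
that $B':=\frac1lZ(b')$ is a klt boundary. Let $v$ be a divisorial valuation
centered on $\hX$, with log discrepancy $\leq 0$ for $\hX$. By (i) applied to
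$B'$, it is a log canonical place of $(\hX,\widehat{B}')$ and $v(b')=0$.
Moreover $v$ is trivial on $\C(X)$, and $L\mapsto v(\chi^L)$ is a non zero
linear form on $\Lambda$. This form vanishes at $H$, and it is non negative at
$lH\pm L$ for $l\gg 0$, because $R_{lH\pm L}\neq 0$. So it is zero, a
contradiction.

Give $R_L$ the degree $L\cdot H^{n-1}$. Then $R$ has no elements of negative
degree, and each $x_j$ has positive degree. Hence
$\mathfrak{q}+(x_1,\dotsc,x_m)\neq R$ for every homogeneous prime
$\mathfrak{q}$. Taking $\mathfrak{q}=0$, the locus in (iii) is not empty. Its
components have codimension $c\leq m$. We now use \cite[Lemma 2.4.3]{BMSZ}: if
a log canonical germ of dimension $c$ has Cartier canonical divisor, and its
boundary is at least the sum of $m$ effective Cartier divisors through the
point, then $m\leq c$; and if $m=c$, the germ is smooth and these divisors have
simple normal crossings. Applying this to a general transversal slice gives the
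assertion on the $x_j$. No further component of $\widehat{B}$ passes through
$\eta$, since the pair is log canonical. This proves (iii).

Let $\mathfrak{q}$ be a minimal prime of $\mathfrak{a}$. It is homogeneous, of
height at most $|J|$. A minimal prime of $\mathfrak{q}+(x_1,\dotsc,x_m)$ has
height at most $\operatorname{ht}\mathfrak{q}+m-|J|\leq m$. By (iii) it is one
of the points $\eta$, and $\operatorname{ht}\mathfrak{q}=|J|$. So
$\mathfrak{a}$ is a complete intersection in a Cohen--Macaulay ring, and
$\mathfrak{a}^k$ has no embedded primes. Each of its associated primes is
therefore contained in some $\eta$, which gives (iv).
\end{proof}

Fix one of the points $\eta$, and identify the completion of $\OO_\eta$ with
$k(\eta)[[x_1,\dotsc,x_m]]$ as a $\C$-algebra. A non zero $f\in\OO_\eta$ has a
Newton polyhedron $\N(f)$, the convex hull of its exponents plus
$\R^m_{\geq0}$. Every $t\in\R^m_{\geq 0}$ defines a valuation
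$$v_t(f):=\min\{\langle t,a\rangle\,|\,a\in\N(f)\}.$$
Let $V_t\subseteq X$ be the closed center of the restriction of $v_t$ to
$\C(X)$. If $t\neq 0$ is integral, $v_t$ is a multiple of a log canonical place
of $(\hX,\widehat{B})$. For the standard basis vector $\varepsilon_j$ we have
$v_{\varepsilon_j}=\ord_{\widehat{D}_j}$ and $V_{\varepsilon_j}=D_j$.

For $L\in\Lambda$ Cartier and globally generated, let $h_L(t)$ be the minimum
of $v_t$ on $R_L\smallsetminus\{0\}$. It is concave and piecewise linear. If
$f,f_0\in R_L$ and $V_t\not\subseteq Z(f_0)$, then $f/f_0$ is regular at the
generic point of $V_t$. It follows that
\begin{equation}\label{centro}
v_t(f)=h_L(t)\quad\Longleftrightarrow\quad V_t\not\subseteq Z(f),
\end{equation}
and hence that $h_{L+L'}=h_L+h_{L'}$. So there is a polyhedron $\N$ such that,
for every large $k$, the convex hull of the $\N(f)$ with $f\in R_{kH}$ is
$k\N$. Using two consecutive values of $k$, we see that $\N$ has integral
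vertices. We set $h(t):=\min_{a\in\N}\langle t,a\rangle$.

For a face $F$ of $\N$, let $C_F\subseteq\R^m_{\geq 0}$ be its normal cone. For
$t$ in the relative interior of $C_F$, \eqref{centro} says that $f\in R_{kH}$
vanishes on $V_t$ if and only if $\N(f)$ does not meet $kF$. Since $H$ is
ample, $V_t$ depends only on $F$; we call it $V_F$. For the same reason
$F\subseteq F'$ implies $V_F\subseteq V_{F'}$. Set
$$\sigma(F):=\{j\,|\,V_F\subseteq D_j\}.$$
We have $h(\varepsilon_j)=0$. So for a vertex $u$ of $\N$,
\begin{equation}\label{zero}
u_j=0\quad\Longrightarrow\quad\varepsilon_j\in C_u\ \text{ and }\
j\in\sigma(u).
\end{equation}

Let $\Lambda_0\subseteq\Lambda$ be generated by the degrees of the homogeneous
elements of $R$ which are units at $\eta$. Define
$$M:=\Big\{a\in\Z^m\,\Big|\,\sum_ja_jD_j\in\Lambda_0\Big\},\qquad
P:=\N\cap(\one+M_{\R}).$$
Finally, let $\mathcal{S}$ be the $\Q$-vector space of $\Q$-Cartier divisors
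supported on $D$, and let $c_j(L)$ be the coefficient of $D_j$ in
$L\in\mathcal{S}$. Thus $\dim\mathcal{S}=s$.

\begin{lemma}\label{newton}
With this notation:
\begin{enumerate}[(i)]
\item $\rk M\leq r$;
\item $P$ is admissible, and has the same bounded faces as $\N$;
\item every $L\in\mathcal{S}$ defines a continuous function $\phi_L$ on
$\R^m_{\geq0}$ with $\phi_L(\varepsilon_j)=c_j(L)$. On the normal cone of each
vertex, $\phi_L$ is the pairing with an element of $M_{\R}$. If $c_j(L)=0$ for
all $j\in\sigma(F)$, then $\phi_L=0$ on $C_F$;
\item every non zero coordinate of a vertex of $P$ is at least $\ix$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in M$ there are homogeneous $g,g'\in R$, units at $\eta$, such that
$\ph_a:=x^ag/g'$ has degree zero. Then
\begin{equation}\label{funzioni}
\ph_a\in\C(X)\quad\text{and}\quad v_t(\ph_a)=\langle t,a\rangle.
\end{equation}
Let $a$ run through a basis of $M$, and choose $Y$ so that it also resolves the
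divisors of these $\ph_a$. Let $t\in\Z^m_{>0}$. By Lemma \ref{anello} (i), the
vector $(v_t(\ph_a))_a$ is a linear combination of at most $r$ of the finitely
many vectors $(\ord_E\ph_a)_a$, where $E$ is a component of $B_Y$. As $t$
varies, the vectors $(\langle t,a\rangle)_a$ are Zariski dense in $\R^{\rk M}$.
This proves (i).

We claim that
\begin{equation}\label{peso}
L-\sum_ja_jD_j\in\Lambda_0\quad\text{for every $f\in R_L\smallsetminus\{0\}$
and every vertex $a$ of $\N(f)$.}
\end{equation}
Choose $t\in\R^m_{>0}$ whose minimum on $\N(f)$ is attained only at $a$. The
ideal $\{v_t>\langle t,a\rangle\}$ of $\OO_\eta$ is generated by monomials, so
it is $T$-stable. Modulo this ideal $f\equiv cx^a$, where $c$ is a unit whose
residue in $k(\eta)$ is uniquely determined. This residue is then a
$T$-eigenvector of weight $L-\sum a_jD_j$. Every eigenvector in $k(\eta)$ is a
quotient of two homogeneous regular functions on the closure of $\eta$, and
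\eqref{peso} follows.

By Lemma \ref{anello} (iii) we have $\N(b)=l\one+\R^m_{\geq 0}$. So
$\one\in P$, and by \eqref{peso} all the vertices of $\N$ lie in
$\one+M_{\R}$. Hence $P$ is the convex hull of these vertices plus the cone
$M_{\R}\cap\R^m_{\geq 0}$. By Farkas' lemma, a linear form on $M_{\R}$ which is
non negative on this cone is induced by some $t\in\R^m_{\geq 0}$. If the form
is positive on the non zero elements of the cone, we can take $t\in\R^m_{>0}$.
Thus $P$ and $\N$ have the same bounded faces, and every face of $P$ is cut out
by some $t\in\Z^m_{\geq 0}$.

Suppose that the minimum on $P$ of such a $t\neq0$ is attained at $\one$. Then
$v_t(b)=lh(t)$, so $V_t\not\subseteq\Supp B$ by \eqref{centro}. Since $X$ is
canonical, the components of $B_Y$ of coefficient one lie over $\Supp B$. By
Lemma \ref{anello} (i), $v_t$ is then trivial on $\C(X)$, and \eqref{funzioni}
shows that $t$ is constant on $P$. So $\one$ lies in the relative interior of
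$P$. No coordinate is constant on $P$, because $h(\varepsilon_j)=0$. This gives
(ii).

In (iii) we may assume that $L=\sum c_jD_j$ is Cartier. Let $\phi_L(t)$ be the
value of $v_t$ on a local equation of $L$ at the generic point of $V_t$. If
$f\in R_{lH+L}$ and $f'\in R_{lH}$ do not vanish on $V_t$, then $x^cf'/f$ is
such an equation. Therefore
$$\phi_L(t)=\langle t,c\rangle+lh(t)-h_{lH+L}(t),$$
and $\phi_L$ is continuous. The concave functions $h_{lH+L}$ and $h_{lH-L}$
have sum $2lh$, so both are linear on $C_u$ for every vertex $u$. On this cone
$h_{lH+L}$ is the pairing with a vertex $a$ of some $\N(f)$ with
$f\in R_{lH+L}$, and $c+lu-a\in M$ by \eqref{peso}. The other two assertions
follow from the definition of $\phi_L$ and from continuity.

For (iv), let $u$ be a vertex with $u_j>0$, and let $t$ be an integral interior
point of $C_u$. Let $K$ be an algebraic closure of
$k(\eta)(\xi_i\,|\,i\neq j)$, where the $\xi_i$ are indeterminates. Consider
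the homomorphism
$$k(\eta)[[x_1,\dotsc,x_m]]\longrightarrow K[[p,q]],\qquad
x_j\mapsto qp^{t_j},\quad x_i\mapsto\xi_ip^{t_i}\ \text{ for }i\neq j.$$
It is flat where $p\neq 0$. Indeed it arises, by base change, localization,
completion and field extension, from a polynomial map which is smooth where
$p\neq0$. The common zeros of $R_{lH}$ have codimension at least two in $\hX$,
so their inverse image is contained in $\{p=0\}$.

Each $f\in R_{lH}$ is sent to $p^{lh(t)}f^{\flat}$, where $f^{\flat}$ is
congruent modulo $p$ to a scalar multiple of $q^{lu_j}$. The scalar is non zero
for some $f$. So the $f^{\flat}$ generate an ideal which is primary to $(p,q)$,
and whose order $e$ satisfies $1\leq e\leq lu_j$. Resolving this ideal by point
blow-ups, we get a morphism to $X_K$. The total transform of the first
exceptional curve is a sum of rational curves, and $lH$ has degree $e$ on it.
Hence $X_K$ contains a rational curve of anticanonical degree at most $u_j$.
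The schemes parametrizing such curves are of finite type over $\C$, so the same
holds for $X$.
\end{proof}

We now let $\eta$ vary. Following \cite{fujita}, we call
$J\subseteq\{1,\dotsc,m\}$ a \emph{basis} if the forms $c_j$, $j\in J$, are a
basis of $\mathcal{S}^*$. Define the integer
$$\mu:=\min\sum_{j\in J}u_j,$$
where the minimum is over all bases $J$, all points $\eta$, and all vertices
$u$ of the polyhedron attached to $\eta$. The key point is that the minimum
does not drop if we omit from the sum the indices in $\sigma(u)$.

\begin{lemma}\label{chiave}
Let $J$ be a basis, and $u$ a vertex of the polyhedron attached to any of the
points $\eta$. There is $f=x^ag\in R_{lH}$, with $g\in R$ and
$a\in\Z^m_{\geq0}$ supported on $J\smallsetminus\sigma(u)$, such that
$$V_u\not\subseteq Z(f),\qquad\sum_ja_j=l\mu,\qquad a_j\leq lu_j\ \text{ for
all }j.$$
In particular $\ \mu\leq\sum_{j\in J\smallsetminus\sigma(u)}u_j$.
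\end{lemma}

\begin{proof}
Set $\mathfrak{a}:=(x_j\,|\,j\in J)$. By the definition of $\mu$, we have
$R_{lH}\subseteq\mathfrak{a}^{l\mu}\OO_\eta$ for every $\eta$. Lemma
\ref{anello} (iv) gives $R_{lH}\subseteq\mathfrak{a}^{l\mu}$. So $R_{lH}$ is
spanned by elements $x^ag$, with $g$ homogeneous, $a$ supported on $J$, and
$\sum a_j=l\mu$. Since $lH$ is globally generated, one of them, say $f$, does
not vanish on $V_u$. Then $a_j=0$ for $j\in\sigma(u)$. Moreover \eqref{centro}
gives $lu\in\N(f)\subseteq a+\R^m_{\geq 0}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{due}]
Choose $\eta$, $u$ and $J$ attaining the minimum $\mu$. By Lemma \ref{newton},
the polyhedron $P$ is admissible of dimension at most $r$, and $u_j\geq\ix$ for
$j\in J^+$. We have $|J|=s$, and $\mu\leq s$ because $\one\in P$.

By \eqref{zero} and Lemma \ref{newton} (iii), for every $L\in\mathcal{S}$ the
numbers $c_z(L)$, $z\in J^0$, are coordinates of a single element of $M_{\R}$.
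Since they can be prescribed arbitrarily, $|J^0|\leq\rk M\leq r$.

Lemma \ref{chiave} and \eqref{zero} give $J\cap\sigma(u)=J^0$. We claim that
\begin{equation}\label{base}
\text{the forms $c_z$, $z\in J^0$, are a basis of the span of }
\{c_i\,|\,i\in\sigma(u)\}.
\end{equation}
Otherwise we could replace some $j\in J^+$ by some $i\in\sigma(u)$ and get a
new basis. For this basis Lemma \ref{chiave} would give $\mu\leq\mu-u_j$, which
is absurd.

It remains to show that $(u,J)$ is special. Let $E=[u,u']$ be a bounded edge,
and set $\tau:=\sigma(u)\cap\sigma(u')$. Then $\sigma(E)\subseteq\tau$, and
$C_E=C_u\cap C_{u'}$ spans the hyperplane orthogonal to $u'-u$. By Lemma
\ref{newton} (iii),
\begin{equation}\label{muro}
\begin{gathered}
\text{if $c_i(L)=0$ for all $i\in\tau$, then on each of $C_u$ and $C_{u'}$}\\
\text{the function $\phi_L$ is a multiple of }\langle\,\cdot\,,u'-u\rangle.
\end{gathered}
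\end{equation}

Suppose that $u'_j=u'_k=0$ for distinct $j,k\in J^+$. Take $L\in\mathcal{S}$
with $c_j(L)=1$ and $c_i(L)=0$ for all other $i\in J$. By \eqref{base}, $L$
satisfies the hypothesis of \eqref{muro}. Evaluating $\phi_L$ at
$\varepsilon_j,\varepsilon_k\in C_{u'}$, we get $1=\lambda u_j$ and
$0=\lambda u_k$ for some $\lambda$. This is impossible, so condition a.\ holds.

If $L$ is as in \eqref{muro}, then evaluating $\phi_L$ at
$\varepsilon_z\in C_u$ shows that $(c_z(L))_{z\in J^0}$ is a multiple of
$(u'_z)_{z\in J^0}$. By \eqref{base}, the span of $\{c_i\,|\,i\in\tau\}$ has
therefore codimension at most one in the span of
$\{c_i\,|\,i\in\sigma(u)\}$. Let $I\subseteq\tau$ index a basis of the former.
Then either $J':=I\cup J^+$ is a basis, or $J':=I\cup\{z\}\cup J^+$ is a basis
for some $z\in J^0$. We apply Lemma \ref{chiave} to $J'$ and $u'$. Since
$I\subseteq\sigma(u')$, we get
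\begin{equation}\label{scambio}
\sum_{j\in J^+}u_j=\mu\leq u'_z+\sum_{j\in J^+}u'_j,
\end{equation}
where the term $u'_z$ is absent in the first case. This is condition b.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uno}]
There is nothing to prove if $m=0$. Otherwise take $P$ and $(u,J)$ from
Proposition \ref{due}. By Proposition \ref{tre},
$$s=|J^0|+|J^+|\leq r+2\dim P\leq 3r.$$
Moreover $\ix(s-r)\leq\ix|J^+|\leq\sum_{j\in J}u_j\leq s$, which is (ii).

The toric boundary of $(S_3)^{\frac n2}$ has $s=3n$. Conversely, assume that
$B=D$ and $s=3n$. Then $\dim P=n$. We keep the point $\eta$ fixed, and call a
vertex $u$ of $P$ \emph{minimal} if $\sum_{j\in J}u_j=\mu$ for some basis $J$.
The proof of Proposition \ref{due} applies to every such pair $(u,J)$, and
equality holds in Proposition \ref{tre}. So all the edges through $u$ are
bounded, and $u$ is the only point of $P$ where $\sum_{j\in J^+}a_j$ is
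maximal.

Let $f_u=x^ag$ be given by Lemma \ref{chiave}. Then $a_j=lu_j$ for all
$j\in J$. By \eqref{peso}, a vertex $w$ of $\N(f_u)$ lies in $lP$. It also has
$w_j\geq lu_j$ for $j\in J$, so $w=lu$. Hence
\begin{equation}\label{ordine}
\text{the coefficient of $D_j$ in $Z(f_u)$ is $lu_j$, for all }j=1,\dotsc,m.
\end{equation}
Since $V_u\not\subseteq Z(f_u)$, it follows that $u_i=0$ for all
$i\in\sigma(u)$.

Let $u'$ be adjacent to $u$, and let $\tau$ and $J'$ be as in the proof of
Proposition \ref{due}. Since $\gamma(u')>0$, the index $z$ does occur in $J'$.
Since $\gamma(u')\geq u'_z$, equality holds in \eqref{scambio}. The occurrence
of $z$ means that there is $L\in\mathcal{S}$ with $c_i(L)=0$ for $i\in\tau$ and
$c_z(L)\neq 0$. By \eqref{muro}, on $C_u$ we have
$\phi_L=\lambda\langle\,\cdot\,,u'-u\rangle$ with $\lambda\neq 0$. For
$i\in\tau$ we have $u_i=0$, so $\varepsilon_i\in C_u$ and
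$0=c_i(L)=\lambda u'_i$. Thus $\sum_{j\in J'}u'_j=\mu$, and $u'$ is minimal.

The graph of $P$ is connected, so every vertex is minimal and $P$ is a
polytope. Write $\one=\sum_u\theta_uu$ as a convex combination of all the
vertices, with positive rational coefficients. By \eqref{ordine}, the divisor
$\sum_u\theta_uZ(f_u)-lD$ is effective. It is numerically trivial because
$B=D$, so it is zero. Therefore $Z(f_u)=l\sum_ju_jD_j$ for every vertex $u$.
The differences of these divisors are principal, and they span a space of
dimension $\dim P=n$. So the classes of $D_1,\dotsc,D_m$ span a space of
dimension at most $m-n$.

This means that the decomposition $D=D_1+\cdots+D_m$ has complexity at most
zero in the sense of \cite{BMSZ}. By \cite[Theorem 1.2]{BMSZ}, $X$ is toric,
with toric boundary containing $D$; both divisors being anticanonical, they are
equal. Hence $\rho_X=s-n=2n$. By \cite[Theorem 1.1]{HN}, the only Gorenstein
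toric Fano variety with this Picard number is $(S_3)^{\frac n2}$.
\end{proof}

\footnotesize
\begin{thebibliography}{10}

\bibitem{BCHM}
Caucher Birkar, Paolo Cascini, Christopher~D. Hacon, and James McKernan.
\newblock Existence of minimal models for varieties of log general type.
\newblock {\em Journal of the American Mathematical Society}, 23:405--468, 2010.

\bibitem{mukai}
Laurent Bonavero, Cinzia Casagrande, Olivier Debarre, and St{\'e}phane Druel.
\newblock Sur une conjecture de {M}ukai.
\newblock {\em Commentarii Mathematici Helvetici}, 78:601--626, 2003.

\bibitem{brown}
Morgan Brown.
\newblock Singularities of {C}ox rings of {F}ano varieties.
\newblock {\em Journal de Math{\'e}matiques Pures et Appliqu{\'e}es},
  99:655--667, 2013.

\bibitem{BMSZ}
Morgan Brown, James McKernan, Roberto Svaldi, and Hong~R. Zong.
\newblock A geometric characterization of toric varieties.
\newblock {\em Duke Mathematical Journal}, 167:923--968, 2018.

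\bibitem{cas}
Cinzia Casagrande.
\newblock The number of vertices of a {F}ano polytope.
\newblock {\em Annales de l'Institut Fourier}, 56:121--130, 2006.

\bibitem{cas4}
Cinzia Casagrande.
\newblock Fano 4-folds with $b_2>12$ are products of surfaces.
\newblock {\em Inventiones Mathematicae}, 236:1--16, 2024.

\bibitem{debarre}
Olivier Debarre.
\newblock {F}ano varieties.
\newblock In {\em Higher Dimensional Varieties and Rational Points ({B}udapest,
  2001)}, volume~12 of {\em Bolyai Society Mathematical Studies}, pages
  93--132. Springer-Verlag, 2003.

\bibitem{dFKX}
Tommaso de~Fernex, J{\'a}nos Koll{\'a}r, and Chenyang Xu.
\newblock The dual complex of singularities.
\newblock In {\em Higher Dimensional Algebraic Geometry}, volume~74 of {\em
  Advanced Studies in Pure Mathematics}, pages 103--129. Mathematical Society
  of Japan, 2017.

\bibitem{fujita}
Kento Fujita.
\newblock The generalized {M}ukai conjecture for toric log {F}ano pairs.
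\newblock {\em European Journal of Mathematics}, 5:858--871, 2019.

\bibitem{GH}
Giuliano Gagliardi and Johannes Hofscheier.
\newblock Gorenstein spherical {F}ano varieties.
\newblock {\em Geometriae Dedicata}, 178:111--133, 2015.

\bibitem{GOST}
Yoshinori Gongyo, Shinnosuke Okawa, Akiyoshi Sannai, and Shunsuke Takagi.
\newblock Characterization of varieties of {F}ano type via singularities of
  {C}ox rings.
\newblock {\em Journal of Algebraic Geometry}, 24:159--182, 2015.

\bibitem{HN}
Zhuang He and Benjamin Nill.
\newblock Gorenstein toric {F}ano $d$-varieties have {P}icard ranks at most
  $2d$.
\newblock Preprint arXiv:2611.21074, 2026.

\bibitem{KO}
Yujiro Kawamata and Shinnosuke Okawa.
\newblock Mori dream spaces of {C}alabi--{Y}au type and log canonicity of {C}ox
  rings.
\newblock {\em Journal f{\"u}r die reine und angewandte Mathematik},
  701:195--203, 2015.

\bibitem{KM}
J{\'a}nos Koll{\'a}r and Shigefumi Mori.
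\newblock {\em Birational Geometry of Algebraic Varieties}, volume 134 of {\em
  Cambridge Tracts in Mathematics}.
\newblock Cambridge University Press, 1998.

\bibitem{nill}
Benjamin Nill.
\newblock Gorenstein toric {F}ano varieties.
\newblock {\em Manuscripta Mathematica}, 116:183--210, 2005.

\bibitem{obro}
Mikkel {\O}bro.
\newblock An algorithm for the classification of smooth {F}ano polytopes.
\newblock Preprint arXiv:0704.0049, 2007.

\bibitem{openai}
OpenAI.
\newblock The generalized {M}ukai conjecture.
\newblock Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{VK}
V.~E. Voskresenski{\u{\i}} and Alexander Klyachko.
\newblock Toric {F}ano varieties and systems of roots.
\newblock {\em Mathematics of the USSR Izvestiya}, 24:221--244, 1985.

\end{thebibliography}
\end{document}
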